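\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bt}{\mathbf t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rank}{\operatorname{rank}}

\title{KP solitons and the gonality of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every regular KP soliton, we determine the least gonality of the smooth
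curves whose Riemann theta functions degenerate to it. The answer is given by
the ranks of explicit matrices formed from the soliton parameters, and it equals
$\min(N,M-N)+1$ for a general soliton of $\Gr(N,M)$. For every gonality from this
value on, we also determine the least genus up to an error of at most $5M$.
We then classify the solitons that come from hyperelliptic curves, and discuss
approximation by real regular quasi-periodic solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A regular KP soliton is specified by real numbers $\kappa_1<\cdots<\kappa_M$ and a
point $A$ of the totally nonnegative part of $\Gr(N,M)$ \cite{KW:13,K:17}. The
quasi-periodic solutions of the same equation come from the theta functions of
smooth curves \cite{Kr:77}. Kodama \cite{K:24} connected the two classes by
writing the $\tau$-function of each soliton as an $M$-theta function, that is,
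Mumford's theta function of a singular rational curve \cite{Mu:84}. His curve has
one double point for each of the $\tilde g$ nonzero non-pivot entries of $A$, and
these points are allowed to collide. Ichikawa and Kodama \cite{IK:25} smoothed
this curve by means of Schottky groups. Abenda and Grinevich \cite{AG:18,AG:19}
used reducible real curves, whose genus is the dimension of the positroid cell of
$A$. On the top cell, both constructions have genus $N(M-N)$. One may also fix a
class of curves and compute its soliton limits. This was done for degenerations
of hyperelliptic curves in \cite{A:17,N:19,ACFM:25}, for certain trigonal curves
in \cite{N:18}, and for curves with a given dual graph in \cite{AFMS:23,I:26}.

In this paper, we decide which solitons are limits of theta functions on curves
of a given gonality. The gonality of a curve is the least degree of a nonconstant
meromorphic function on it. Write $A$ in the reduced row echelon form (RREF), with
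entries $a_{ij}$ indexed by the pivots $i$ and the non-pivots $j$, and put
\begin{equation}\label{eq:gamma}
\gamma(A,\kappa)=\min_f\Big\{\deg f+
\rank\big(a_{ij}\,(f(\kappa_j)-f(\kappa_i))\big)_{i,j}\Big\},
\end{equation}
where $f$ runs over the nonconstant rational functions that are finite at
$\kappa_1,\ldots,\kappa_M$. We show that the soliton is a limit of quasi-periodic
solutions on curves of gonality at most $d$ if and only if $d\ge\gamma(A,\kappa)$
(Theorem \ref{thm:main}). Each $f$ gives an explicit singular curve, and Kodama's
curve is the case $f=\prod_j(k-\kappa_j)$. For a general soliton, we find
$\gamma=\min(N,M-N)+1$. For every $d$ from this value on, we prove that the least
genus which suffices for all the solitons of $\Gr(N,M)$ lies within $5M$ of
\[
\max\left\{\frac{N(M-N)}{4},\ \frac{N(M-N)-2d}{3}\right\}
\]
(Theorem \ref{thm:genus}). For example, every soliton of $\Gr(N,2N)$ is a limit of
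theta functions on $(N+1)$-sheeted coverings of genus $N^2/3+O(N)$. For a general
soliton, neither the number of sheets nor the coefficient $1/3$ can then be
lowered. The approximating solutions in these two theorems are complex in general.
We obtain real regular ones, with the same bounds, on a nonempty open set of totally
positive solitons, but we do not claim this for every soliton.

We mention the earlier ideas that we use. The rank in \eqref{eq:gamma} is a
finite-dimensional form of the codimension condition of Helminck and van de Leur
\cite{HL:98} for Krichever's rational reductions \cite{Kr:95}. Related rank one
conditions appear in \cite{KG:01}. The soliton matrix is read off from a line
bundle on an auxiliary component of the curve in \cite{AFMS:23}. Our genus bound
uses a tangent space argument of Terracini type and the Horace method
\cite{Hi:85}. When the gonality is unrestricted, the leading term $N(M-N)/4$ of
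the upper bound can also be obtained from the interpolation theorem of Atanasov,
Larson and Yang \cite{ALY:19}, which we do not use.

The sections are arranged as follows. In Section \ref{sec:theta}, we define the
soliton limit and explain how to open double points while keeping a covering map.
Section \ref{sec:KP} treats the KP solitons and ends with the formula for the
gonality. Section \ref{sec:genus} is devoted to the genus. In Section
\ref{sec:examples}, we recover Kodama's curve and classify the hyperelliptic
limits. The last section \ref{sec:real} concerns real regular solutions.

\section{The Riemann theta function on a covering}\label{sec:theta}

Put $\bt=(x,y,t)$ and $\xi(k)=kx+k^2y+k^3t$. Let $C$ be a compact connected Riemann
surface of genus $g$, with a marked point $\infty$ and a local coordinate $k^{-1}$
there. Let $\cL$ be a line bundle of degree $g$ with $H^0(\cL(-\infty))=0$, and fix
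a frame of $\cL$ near $\infty$. For $\bt$ near $0$, there is a unique section of
$\cL$ on $C\setminus\{\infty\}$ with the expansion
\begin{equation}\label{eq:psi}
\psi(\bt,k)=e^{\xi(k)}\Big(1+\sum_{s\ge1}w_s(\bt)k^{-s}\Big).
\end{equation}
We call it a \emph{quasi-periodic wave function}. By Krichever's theorem
\cite{Kr:77}, the function $u=-2\partial_xw_1$ solves the KP equation, and
\[
u=2\partial_x^2\ln\vartheta_g(\mathbf ux+\mathbf vy+\mathbf wt+\mathbf z_0;\Omega)
+\text{const},
\]
where $\vartheta_g$ is the Riemann theta function of $C$.

For any series of the form \eqref{eq:psi}, we write
\[
\psi_l=\partial_x^l\psi\big|_{\bt=0}=k^l+\cdots,\qquad
W_l=\operatorname{span}\{\psi_0,\ldots,\psi_l\},\qquad W=\bigcup_lW_l.
\]
In the quasi-periodic case, the Riemann--Roch theorem gives $H^1(\cL(-\infty))=0$
and $W_l=H^0(\cL(l\infty))$.

\begin{definition}\label{def:limit}
A sequence of series \eqref{eq:psi} \emph{converges} if every Taylor coefficient
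at $\bt=0$ of every $w_s$ converges. A series is a \emph{$(g,d)$-limit} if it is
the limit of quasi-periodic wave functions on curves of genus at most $g$ and
gonality at most $d$. We allow $g=\infty$.
\end{definition}

This is convergence of $W$ in the Sato Grassmannian, as in \cite{N:18,N:19}.
Our lower bounds use only this weak notion. Our constructions give more: each
$w_s$ converges uniformly on every compact subset of $\C^3$ on which the limiting
$\tau$-function has no zero. We call this \emph{uniform convergence}. For a
regular soliton, it implies that $u$ and its derivatives converge locally uniformly on
$\R^3$. By a diagonal argument, a uniform limit of uniform $(g,d)$-limits is again
a uniform $(g,d)$-limit.

\subsection{Opening the double points of a covering}\label{sec:links}

Let $X$ be a compact Riemann surface, possibly disconnected, let $f:X\to\PP^1$ be a
branched covering of degree $d$, and let $L$ be a line bundle on $X$. A
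\emph{link} is an ordered pair $(p,q)$ of distinct points with $f(p)=f(q)\ne\infty$
at which $f$ is unramified, together with frames of $L$ at $p$ and $q$. We take
finitely many links, with all their endpoints distinct.

For each link, $\eta=f-f(p)$ is a coordinate on small discs $|\eta|<\epsilon$
around $p$ and $q$. Given $\alpha,\beta\in\C$ with $|\alpha\beta|<\epsilon^2/16$,
we replace the two discs by
\[
\{(\lambda,\mu):\ \lambda\mu=\alpha\beta,\ |\lambda+\mu|<\epsilon\},
\qquad \eta=\lambda+\mu .
\]
Over the annulus $\epsilon/2<|\eta|<\epsilon$, this curve has two sheets. On one of
them $\lambda=\eta+O(\alpha\beta)$, and we glue it to the annulus around $p$ by the
coordinate $\eta$. On the other $\mu=\eta+O(\alpha\beta)$, and we glue it to the
annulus around $q$. The result is a curve $C_{\alpha,\beta}$ on which $f$ is still
a covering of degree $d$.

On the inserted piece, take the sheaf with generators $e_1,e_2$ and relations
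\[
\mu e_1=\alpha e_2,\qquad \lambda e_2=\beta e_1 .
\]
It is generated by $e_1$ on the first sheet and by $e_2$ on the second. We identify
these generators with the frames of $L$, and obtain a sheaf $\cL_{\alpha,\beta}$
on $C_{\alpha,\beta}$.

\begin{lemma}\label{lem:link}
\begin{itemize}
\item[(a)] The sheaves $f_*\cL_{\alpha,\beta}$ form a holomorphic family of vector
bundles on $\PP^1$, with Euler characteristic $\chi(L)$.
\item[(b)] If $\alpha\beta\ne0$ at every link, then $C_{\alpha,\beta}$ is smooth
and $\cL_{\alpha,\beta}$ is a line bundle.
\item[(c)] If $\beta=0$ at every link, then the sections of $\cL_{\alpha,0}$ are
the meromorphic sections $s$ of $L$ with at most simple poles at the points $q$,
no other poles, and $\Res_q s\,d\eta=\alpha\,s(p)$ at every link.
\end{itemize}
\end{lemma}

\begin{proof}
The relations say that $\lambda e_1=\eta e_1-\alpha e_2$ and $\lambda e_2=\beta e_1$.
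This action of $\lambda$ has the characteristic polynomial
$\lambda^2-\eta\lambda+\alpha\beta$, which is the equation of the inserted piece.
Hence the sheaf is free on $e_1,e_2$ over the functions of $\eta$. At
$\alpha=\beta=0$, its direct image is $f_*L$. This proves (a). Part (b) is clear.
A local section $s_1(\eta)e_1+s_2(\eta)e_2$ takes the values
\begin{equation}\label{eq:sheets}
s_1+\beta s_2/\lambda\quad\text{near } p,\qquad
s_2+\alpha s_1/\mu\quad\text{near } q,
\end{equation}
on the two annuli, which gives (c).
\end{proof}

Now mark a point $\infty\in X$ outside the discs, with a coordinate $k^{-1}$ and a
frame. Assume that $\chi(L)=1$, that $\alpha\ne0$ at every link, and that the links
connect all the components of $X$.

\begin{lemma}\label{lem:smooth}
Let $K\subset\C^3$ be a compact set containing $0$. Suppose that, for each $\bt\in K$,
the sheaf $\cL_{\alpha,0}$ has a unique section $\psi$ away from $\infty$ with the
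expansion \eqref{eq:psi}. Then, as the nonzero parameters $\beta$ tend to $0$, the
quasi-periodic wave functions of $(C_{\alpha,\beta},\cL_{\alpha,\beta})$ converge to
$\psi$ uniformly on $K$.
\end{lemma}

\begin{proof}
Twist $\cL_{\alpha,\beta}$ by the transition function $e^\xi$ around $\infty$, and
call the result $\mathcal F_{\beta,\bt}$. The sheaf $\mathcal F_{0,\bt}(-\infty)$ has
$\chi=0$. It has no nonzero section by the uniqueness assumption, so its $H^1$
vanishes too. The direct images under $f$ form a holomorphic family of vector
bundles. By Grauert's semicontinuity and base change theorems \cite{GR:84}, the
vanishing persists for nearby $(\beta,\bt)$, and the unique section of
$\mathcal F_{\beta,\bt}$ with value $1$ at $\infty$ is holomorphic in $(\beta,\bt)$.
Finally, $\chi=1$ means that the degree of the line bundle equals the genus.
\end{proof}

\section{The KP solitons}\label{sec:KP}

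We consider the KP equation
$\partial_x(-4\partial_tu+6u\partial_xu+\partial_x^3u)+3\partial_y^2u=0$.

\subsection{The wave function of a soliton}

Let $A$ be a totally nonnegative $N\times M$ matrix in RREF, with pivot set $I$ and
non-pivot set $J$. As in \cite{K:24}, we assume that $A$ is irreducible: it has no
zero column, and each row has a nonzero entry besides the pivot. The soliton is
$u=2\partial_x^2\ln\tau_A$, where $\tau_A$ is the Wronskian of the functions
$\sum_{j=1}^Ma_{ij}e^{\xi(\kappa_j)}$, $i\in I$. We have $\tau_A>0$ on $\R^3$. Put
\[
V=\ker A\subset\C^M,\qquad Q(k)=\prod_{i\in I}(k-\kappa_i),\qquad
\Pi(k)=\prod_{j=1}^M(k-\kappa_j).
\]
The wave function of the soliton is (see \cite{SW:85,K:17})
\begin{equation}\label{eq:psiA}
\psi_A=e^{\xi(k)}\frac{P(\bt,k)}{Q(k)},\qquad
\big(P(\bt,\kappa_j)\,e^{\xi(\kappa_j)}\big)_{1\le j\le M}\in V,
\end{equation}
where $P$ is monic of degree $N$ in $k$. The determinant of this linear system for
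$P$ is $\tau_A$, and $u=-2\partial_xw_1$. The same formulas apply to complex
$(\kappa,A)$ wherever $\tau_A\ne0$. We say that the soliton is a $(g,d)$-limit if
$\psi_A$ is.

Let $\Pol_l$ be the space of polynomials of degree at most $l$, and put
\[
\mathcal P=\{P\in\C[k]:(P(\kappa_j))_j\in V\},\qquad
\mathcal P_l=\mathcal P\cap\Pol_l .
\]
Differentiating \eqref{eq:psiA} gives $QW_l\subset\mathcal P_{N+l}$. Since
$\tau_A(0)\ne0$, we have $\mathcal P_{N-1}=0$, and hence
\begin{equation}\label{eq:WA}
W_l=Q^{-1}\mathcal P_{N+l}.
\end{equation}

For $f$ as in \eqref{eq:gamma}, put $F_j=f(\kappa_j)$ and
$F=\operatorname{diag}(F_1,\ldots,F_M)$. The space $V$ has the basis
$\mathbf e_j-\sum_{i\in I}a_{ij}\mathbf e_i$, $j\in J$. Applying $AF$ to this basis,
we find
\begin{equation}\label{eq:rf}
r_f:=\rank\big(a_{ij}(F_j-F_i)\big)_{i\in I,j\in J}=\dim(V+FV)-\dim V .
\end{equation}
Thus $r_f$ does not depend on the choice of pivots. It is also unchanged when $f$
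is composed with a M\"obius transformation that keeps the $F_j$ finite.

\subsection{A necessary condition on the gonality}

\begin{proposition}\label{prop:lower}
If the soliton is an $(\infty,d)$-limit, then $d\ge\gamma(A,\kappa)$.
\end{proposition}

\begin{proof}
Consider one of the approximating curves. Let $\varphi$ be a nonconstant function
on it, with polar divisor $\Delta$ of degree at most $d$. Since
$\chi(\cL(d\infty-\Delta))\ge1$, this bundle has a nonzero section $w$. Then $w$ and
$w'=\varphi w$ are independent elements of $W_d$. We have
$W_l+\varphi W_l\subset H^0(\cL(l\infty+\Delta))$, and the latter bundle has no
$H^1$. Therefore
\begin{equation}\label{eq:pencil}
\dim(wW_l+w'W_l)\le l+1+d\qquad\text{for all } l\ge0.
\end{equation}

This condition depends only on the plane spanned by $w$ and $w'$. In the basis
$\psi_0,\ldots,\psi_d$, that plane is a point of the compact space $\Gr(2,d+1)$,
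whatever the genus is. Pass to a subsequence along which the planes converge. The
rank of a finite set of Laurent series cannot increase in a coefficientwise limit.
Hence \eqref{eq:pencil} holds for the soliton, for some independent $w,w'\in W_d$.

By \eqref{eq:WA}, $f=w'/w$ is a nonconstant rational function of $k$, say of degree
$e$. After changing the basis of the plane, we may assume that $f$ is finite at
$\infty$ and at all $\kappa_j$. Write $f=f_1/f_0$ with coprime polynomials, so that
$\deg f_0=e$ and $f_0(\kappa_j)\ne0$. The left side of \eqref{eq:pencil} is the
dimension of
\[
f_0\mathcal P_{N+l}+f_1\mathcal P_{N+l}.
\]
For large $l$, this space contains
\[
\Pi\cdot(f_0\Pol_{N+l-M}+f_1\Pol_{N+l-M})=\Pi\cdot\Pol_{N+l-M+e},
\]
whose elements vanish at all $\kappa_j$. Its image under evaluation at
$\kappa_1,\ldots,\kappa_M$ is $\operatorname{diag}(f_0(\kappa_j))(V+FV)$, of dimension
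$M-N+r_f$. The dimension of the space is therefore at least $l+1+e+r_f$, and so
$d\ge e+r_f$.
\end{proof}

\subsection{The singular curve attached to a rational function}

We use the Grammian form of the solitons. Take two finite families of points
$\{b\}$ and $\{c\}$ in $\C$, with $b\ne c$ for all pairs, and a matrix $(B_{bc})$.
The linear system
\begin{equation}\label{eq:cauchy}
\psi=e^{\xi(k)}\Big(1+\sum_b\frac{R_b\,e^{-\xi(b)}}{k-b}\Big),\qquad
R_b=\sum_cB_{bc}\,\psi(c),
\end{equation}
for the unknowns $R_b$ has the determinant
\begin{equation}\label{eq:det}
\det\Big(\delta_{bb'}-\sum_cB_{bc}\frac{e^{\xi(c)-\xi(b')}}{c-b'}\Big).
\end{equation}
Where \eqref{eq:det} is nonzero, $\psi$ depends continuously on all the data.
Repetitions within each family are allowed. If two of the points $b$ coincide, we
may merge them and add the two rows of $B$. This changes neither $\psi$ nor, by the
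identity $\det(1-ST)=\det(1-TS)$, the determinant. The same holds for the points $c$
and the columns.

The conditions \eqref{eq:psiA} have the form \eqref{eq:cauchy}, with $b=\kappa_i$
$(i\in I)$, $c=\kappa_j$ $(j\in J)$ and
\[
B_{ij}=-a_{ij}\,Q(\kappa_j)/Q'(\kappa_i).
\]
In this case \eqref{eq:det} is $\tau_A$ divided by its term with index set $I$
\cite{CLM:10,K:24}.

Call a pair $(i,j)\in I\times J$ \emph{special} if $a_{ij}\ne0$ and $F_i=F_j$, and
let $\tilde g_f$ be the number of special pairs.

\begin{proposition}\label{prop:upper}
Let $e=\deg f$ and $r=r_f$. The soliton is a uniform $(g,e+r)$-limit, with
$g=r(M-r)+\tilde g_f$.
\end{proposition}

\begin{proof}
The matrix $(B_{ij}(F_i-F_j))$ has rank $r$. Choosing $r$ independent rows, we
factor it as
\[
B_{ij}(F_i-F_j)=\sum_{s=1}^rU_{is}Y_{sj},
\]
where $U$ contains an $r\times r$ identity submatrix. The matrices $U$ and $Y$
together have at most $r+r(M-r)$ nonzero entries. We approximate $\psi_A$ in two
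steps.

First, move the $\kappa$'s to nearby points $\tilde\kappa$ at which the values
$\tilde F$ of $f$ are distinct, and replace $B_{ij}$ by
\[
\tilde B_{ij}=\sum_s\frac{U_{is}Y_{sj}}{\tilde F_i-\tilde F_j}.
\]
This tends to $B_{ij}$ if $F_i\ne F_j$, and it is identically zero if $F_i=F_j$.
For each special pair, add two new points $b'_{ij}$ near $\kappa_i$ and $c'_{ij}$
near $\kappa_j$ with $f(b'_{ij})=f(c'_{ij})$. Such points exist because $f$ is an
open map. Couple them to each other only, with the entry $B_{ij}$. By the merging
rule, the resulting wave function tends to $\psi_A$ as all the points tend to the
$\kappa$'s.

Second, split $\tilde\kappa_i$ into nearby points $b_{is}$, one for each
$U_{is}\ne0$, and split $\tilde\kappa_j$ into nearby points $c_{sj}$, one for each
$Y_{sj}\ne0$. Couple $b_{is}$ with $c_{sj}$, for the same $s$, by the entry
\begin{equation}\label{eq:entry}
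\frac{U_{is}Y_{sj}}{f(b_{is})-f(c_{sj})}.
\end{equation}
By the merging rule again, the resulting wave function $\psi$ tends to that of the
first step. We can choose all the points distinct and unramified for $f$, with the
values $f(b_{is})$ and $f(c_{sj})$ pairwise distinct. It remains to approximate
this $\psi$.

Let $X=X_0\sqcup X_1\sqcup\cdots\sqcup X_r$ be a union of projective lines. On $X_0$,
take the coordinate $k$, the map $f(k)$ and the trivial bundle. On $X_s$ for
$s\ge1$, take a coordinate $z$, the map $z$ and the sheaf of functions vanishing at
$z=\infty$. The covering has degree $e+r$, and $\chi(L)=1$. Introduce the following
links $(p,q)$:
\[
\begin{array}{lll}
p=c_{sj}\in X_0, & q=f(c_{sj})\in X_s, & \alpha=Y_{sj};\\
p=f(b_{is})\in X_s, & q=b_{is}\in X_0, & \alpha=f'(b_{is})\,U_{is};\\
p=c'_{ij}\in X_0, & q=b'_{ij}\in X_0, & \alpha=f'(b'_{ij})\,B_{ij}.
\end{array}
\]
Consider a section of $\cL_{\alpha,0}$ which equals $\psi$ on $X_0$. By Lemma
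\ref{lem:link}(c), the first links force it to equal
\[
\sum_j\frac{Y_{sj}\,\psi(c_{sj})}{z-f(c_{sj})}\qquad\text{on } X_s .
\]
The remaining links then give exactly the system \eqref{eq:cauchy}, with the entries
\eqref{eq:entry} and $B_{ij}$. So Lemma \ref{lem:smooth} applies. The smoothed curve
is connected, and its genus is the number of links minus $r$. This is at most
$r(M-r)+\tilde g_f$.
\end{proof}

From now on we write
\[
n=\min(N,M-N),\qquad n'=M-n,\qquad D=nn'=N(M-N).
\]

\begin{lemma}\label{lem:generic}
We always have $\gamma(A,\kappa)\le n+1$. For each $\kappa$, equality holds for all
$A$ outside a proper algebraic subset of $\Gr(N,M)$.
\end{lemma}

\begin{proof}
The inequality follows by taking $f=k$. For the equality, we may restrict to those
$A$ whose maximal minors are all nonzero, so that any $N$ indices can serve as the
pivots. Fix $e\le n$. Up to M\"obius transformations, the functions of degree $e$
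form an irreducible variety of dimension $2e-2$. For each $f$, we estimate the
codimension of the set of $A$ with $r_f\le n-e$.

If the $F_j$ are distinct, the matrix in \eqref{eq:rf} is obtained from $(a_{ij})$
by multiplying the entries by nonzero numbers. The codimension is then at least
$e^2$, and $e^2>2e-2$.

The functions with some coincidence $F_i=F_j$ form a set of dimension at most
$2e-3$. For such an $f$, choose $I$ so that at most one fiber of $f$ meets both $I$
and $J$. This fiber has at most $e$ points. By deleting at most $e/2$ rows, or at
most $e/2$ columns, we obtain a submatrix in which all the factors $F_j-F_i$ are
nonzero. The codimension is then at least $e^2/2$, and $e^2/2>2e-3$.

In both cases, the union over $f$ is a constructible set of dimension less than $D$.
\end{proof}

Combining these results, we obtain the first main theorem.

\begin{theorem}\label{thm:main}
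Let $(\kappa,A)$ be a regular KP soliton with $A$ irreducible.
\begin{itemize}
\item[(a)] The soliton is a limit of quasi-periodic solutions on smooth curves of
gonality at most $d$, of unrestricted genera, if and only if
$d\ge\gamma(A,\kappa)$.
\item[(b)] For each $f$ in \eqref{eq:gamma}, it is a uniform limit of quasi-periodic
solutions on coverings of $\PP^1$ of degree $\deg f+r_f$ and genus at most
$r_f(M-r_f)+\tilde g_f$.
\item[(c)] We have $\gamma(A,\kappa)\le\min(N,M-N)+1$, with equality for each
$\kappa$ and general $A$.
\end{itemize}
\end{theorem}

\section{The genus of the covering}\label{sec:genus}

Let $G(d)$ be the least $g$ such that every regular soliton of $\Gr(N,M)$ is a
$(g,d)$-limit. The totally positive matrices are Zariski dense in $\Gr(N,M)$, so
Theorem \ref{thm:main} shows that no such $g$ exists for $d\le n$. It also gives
$G(n+1)\le D$, by taking $f=k$. We now find the actual size of $G(d)$.

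\subsection{Counting the parameters}

\begin{proposition}\label{prop:count}
If the pairs $(\kappa,A)$ whose solitons are $(g,d)$-limits are Zariski dense, then
\[
4g\ge D+M\qquad\text{and}\qquad 3g+2d\ge D+M+2 .
\]
\end{proposition}

\begin{proof}
We first remove the freedom in the frame and in the local coordinate. For a series
\eqref{eq:psi}, put $\tilde k=\psi_1/\psi_0=k+O(k^{-1})$. The space $W/\psi_0$ has a
unique basis of the form
\[
\tilde k^{\,l}+\sum_{s\ge1}c_{ls}\,\tilde k^{-s},\qquad l\ge0 .
\]
Each $c_{ls}$ is a polynomial in the Taylor coefficients of $w_1,w_2,\ldots$, so it
is continuous for the convergence in Definition \ref{def:limit}.

In the quasi-periodic case, $\tilde k$ is the unique element of $W_1/\psi_0$ for
which $\tilde k-k$ vanishes at $\infty$. Hence the $c_{ls}$ are algebraic functions
of $(C,\infty,\cL)$ and of the class of $k$ modulo $O(k^{-1})$. In genus $g$, these
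data have $(3g-3)+1+g+2=4g$ moduli. The coverings of $\PP^1$ of genus $g$ and degree
$d$ depend on $2g+2d-2$ branch points. Adding $\infty$, $\cL$ and the class of $k$
gives $3g+2d+1$ parameters. The group $\mathrm{PGL}_2$ acts on the covering map
without changing the $c_{ls}$. Its orbits have dimension $3$, because no nontrivial
automorphism of $C$ fixes both $\infty$ and the class of $k$. Smaller genera and
degrees give smaller counts. Thus, for any finite set of the $c_{ls}$, their values
on all $(g,d)$-limits lie in an algebraic set of dimension at most
$\min(4g,\,3g+2d-2)$.

Now consider the irreducible variety of complex pairs $(\kappa,A)$ with distinct
$\kappa_j$, with nonzero maximal minors and with $\tau_A(0)\ne0$. It has dimension
$M+D$. On it, the $c_{ls}$ determine $(\kappa,A)$ up to the order of the $\kappa_j$,
as follows. By \eqref{eq:WA}, $W/\psi_0$ generates the field $\C(k)$, and $k$ is the
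only generator of this field of the form $\tilde k+O(\tilde k^{-1})$. The space
$\mathcal P$ is the only multiple of $W/\psi_0$ by a rational function which consists
of polynomials without a common zero. The largest ideal of $\C[k]$ contained in
$\mathcal P$ is $(\Pi)$, and $V=\mathcal P/(\Pi)$.

By the Noetherian property, finitely many of the $c_{ls}$ already define a map with
finite fibers. Its image has dimension $M+D$, and the inequalities follow.
\end{proof}

\subsection{A curve with small handles}

Put $m=M-N=\dim V$ and $\delta=d-1\ge n$, and fix a real number $\kappa_0<\kappa_1$.
We call a subspace $V\in\Gr(m,M)$ \emph{realizable in genus $h$} if there are
\begin{itemize}
\item[(i)] a smooth connected curve $C'$ of genus $h$ and a covering
$f:C'\to\PP^1$ of degree $\delta$,
\item[(ii)] unramified points $z_j\in C'$ with $f(z_j)=\kappa_j-\kappa_0$ for
$1\le j\le M$,
\item[(iii)] a line bundle $L'$ with $H^1(L')=0$ and frames at the $z_j$, such that
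evaluation at the $z_j$ maps $H^0(L')$ isomorphically onto $V$.
\end{itemize}

\begin{lemma}\label{lem:realize}
If the subspaces realizable in genus $h$ contain a nonempty open subset of
$\Gr(m,M)$, then every soliton with the parameters $\kappa$ is a uniform
$(M-1+h,d)$-limit.
\end{lemma}

\begin{proof}
The data (i)--(iii) are parametrized by an algebraic variety, so the realizable
subspaces form a constructible set. Since this set contains an open set, it is dense
in the usual topology. As \eqref{eq:psiA} is continuous in $V$, it suffices to treat
a realizable $V$.

Take $X=\PP^1\sqcup C'$. On $\PP^1$, use the map $k-\kappa_0$ and the sheaf of
functions vanishing to order $m$ at $\infty$, with the frame $Q/\Pi$ at $\infty$ and
the frame $1$ elsewhere. Then $\chi(L)=(1-m)+m=1$. Introduce the links
$(z_j,\kappa_j)$ with $\alpha_j=1/\Pi'(\kappa_j)$. By Lemma \ref{lem:link}(c), a
section of $\cL_{\alpha,0}$ with the expansion \eqref{eq:psi} is a pair
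$(e^\xi P/\Pi,\,s)$, where $P$ is monic of degree $N$, $s\in H^0(L')$, and
\begin{equation}\label{eq:glue}
P(\kappa_j)e^{\xi(\kappa_j)}=s(z_j),\qquad 1\le j\le M.
\end{equation}
This is \eqref{eq:psiA}, so Lemma \ref{lem:smooth} applies. The smoothed curve has
genus $M-1+h$ and degree $\delta+1$.
\end{proof}

We construct $C'$ by adding $h$ small handles to the projective line with coordinate
$z$. Let $z_j>0$ be the $\delta$-th root of $\kappa_j-\kappa_0$. We allow any
rational function $f$ of degree $\delta$ near $z^\delta$ with
$f(z_j)=\kappa_j-\kappa_0$. We take the bundle $\cO((m-1)\infty)$, whose space of
sections is $\Pol_{m-1}$, and the evaluation map
\begin{equation}\label{eq:eval}
s\longmapsto\big((-1)^je^{\sigma_j}s(z_j)\big)_{1\le j\le M}.
\end{equation}
Let $V_0$ be its image for $\sigma=0$. Add $h$ links $(p_a,q_a)$, with endpoints
different from $0$, $\infty$ and the $z_j$, and with small parameters
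$\alpha_a,\beta_a$. For $f=z^\delta$, the pair $(p_a,q_a)$ lies on one of the lines
\[
q=\zeta^lp,\qquad \zeta=e^{2\pi\sqrt{-1}/\delta},\qquad
l\not\equiv0\pmod\delta .
\]
We use $f$ and $p_a$ as parameters, and they determine $q_a$ locally.

By Lemma \ref{lem:link} and Grauert's theorem, the sheaf $\cL_{\alpha,\beta}$ has
$H^1=0$, and its space of sections has dimension $m$ and varies holomorphically. Its
image under \eqref{eq:eval} defines a holomorphic map
\[
\Theta:(f,p,\alpha,\beta,\sigma)\longmapsto V\in\Gr(m,M),
\]
which equals $V_0$ when $\alpha=\beta=\sigma=0$. If all $\alpha_a\beta_a\ne0$, then
$V$ is realizable in genus $h$.

Put $\pi(z)=\prod_j(z-z_j)$. By the residue theorem, the annihilator of $V_0$
consists of the functionals
\begin{equation}\label{eq:dual}
v\longmapsto\sum_{j=1}^M(-1)^j\,\frac{v_j\,\tilde s(z_j)}{\pi'(z_j)},
\qquad \tilde s\in\Pol_{N-1}.
\end{equation}
The cotangent space of $\Gr(m,M)$ at $V_0$ is therefore
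$\Pol_{m-1}\otimes\Pol_{N-1}$. We regard it as the space of polynomials $\Phi(p,q)$
of bidegree at most $(m-1,N-1)$. Let $\ev(p,q)$ be the tangent vector
$\Phi\mapsto\Phi(p,q)$.

\begin{lemma}\label{lem:linear}
After rescaling $\alpha_a,\beta_a,\sigma_j$ by nonzero factors, the linear part of
$\Theta$ in these variables is
\[
\Theta_1=\sum_{a=1}^h\big(\alpha_a\ev(p_a,q_a)+\beta_a\ev(q_a,p_a)\big)
+\sum_{j=1}^M\sigma_j\ev(z_j,z_j).
\]
\end{lemma}

\begin{proof}
Extend $s\in\Pol_{m-1}$ to a holomorphic family of sections. By \eqref{eq:sheets},
its derivative in $\alpha_a$ at $\alpha=\beta=0$ equals
$s(p_a)/(f'(q_a)(z-q_a))$ modulo $\Pol_{m-1}$. Applying \eqref{eq:eval} and
\eqref{eq:dual}, and then the residue theorem, we get
\[
-\frac{s(p_a)\,\tilde s(q_a)}{f'(q_a)\,\pi(q_a)} .
\]
The derivative in $\beta_a$ is obtained by exchanging $p_a$ and $q_a$. The
derivative in $\sigma_j$ gives $s(z_j)\tilde s(z_j)/\pi'(z_j)$.
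\end{proof}

\subsection{An interpolation problem}

Each handle provides the three parameters $\alpha_a,\beta_a,p_a$. About $2\delta$ of
them gain a fourth, because we can move $q_a$ by varying $f$. The next proposition
shows that almost all of these parameters are effective.

\begin{proposition}\label{prop:interp}
Put $T=\min(2\delta,D/4)$. There is a choice of $h\le(D-T)/3+4M$ links for which the
differential of $\Theta_1$, with respect to $(f,p,\alpha,\beta,\sigma)$, is
surjective at some point with $f=z^\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of the links.} Put $D_i=(n-i)(n'-i)$. Let $\nu$ be the
least odd number with $1\le\nu\le n$ and $D_\nu\le T$. If there is none, let $\nu$ be
the largest odd number not exceeding $n$. We claim that
\begin{equation}\label{eq:nu}
T-2M\le D_\nu\le T+M,\qquad n-\nu\le\nu .
\end{equation}
In the first case, the lower bound follows from $D_{\nu-2}-D_\nu\le2M$ if $\nu\ge3$,
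and from $D_1=D-M+1$ if $\nu=1$. The last inequality follows from
$(n-\nu)^2n'/n\le D_\nu\le nn'/4$. In the second case, $n-\nu\le1$ and
$T<D_\nu\le M$. This proves the claim.

For $1\le l\le(\nu-1)/2$, let $\ell_{2l-1}$ and $\ell_{2l}$ be the lines
$q=\zeta^lp$ and $q=\zeta^{-l}p$. Since $\nu\le\delta$, these $\nu-1$ lines are
distinct, and they differ from the diagonal $q=p$. On each line $\ell_i$, place $h_i$
general links, where
\[
h_{2l-1}=h_{2l}=\lceil(M+1-4l)/3\rceil .
\]
Then $M-1-2i\le3h_i\le M+3-2i$. The total number $H$ of these links satisfies
\begin{equation}\label{eq:H}
3H\le(\nu-1)(M+3-\nu)\le\nu(M-\nu)+M=D-D_\nu+M .
\end{equation}

\emph{Step 2: three conditions for each link.} Take $\beta_a=0$ and $\alpha_a\ne0$,
and suppose that $\Phi$ annihilates the image of the differential. Varying $\sigma$,
we see that $\Phi(p,p)$ has $M$ zeros. Its degree is at most $M-2$, so $q-p$ divides
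$\Phi$.

Varying $\alpha_a$, $\beta_a$ and $p_a$, we see that $\Phi$ vanishes at $(q_a,p_a)$,
and that it vanishes to second order along its line at $(p_a,q_a)$. The exchange of
$p$ and $q$ interchanges $\ell_{2l-1}$ and $\ell_{2l}$. Hence the restriction of $\Phi$
to $\ell_i$ has at least $3h_i\ge M-1-2i$ zeros away from the origin, counted with
multiplicity. After we divide $\Phi$ by the equations of the diagonal and of
$\ell_1,\ldots,\ell_{i-1}$, its restriction to $\ell_i$ has degree at most $M-2-2i$.
So it vanishes on $\ell_i$ as well. By induction,
\[
\Phi=\Lambda\Phi',
\]
where $\Lambda$ is the product of the equations of the $\nu$ lines. Here $\Phi'$
belongs to the space $\mathcal E$ of polynomials of bidegree at most
$(m-1-\nu,N-1-\nu)$, which has dimension $D_\nu$.

\emph{Step 3: evaluation on $\mathcal E$.} We show that the $H$ functionals
$\ev(p_a,q_a)$ have rank at least $D_\nu-2M$ on $\mathcal E$. We use Rado's theorem
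in its defect form \cite[\S11.2]{O:11}. It states that the largest rank obtained by
choosing one vector from each of finitely many sets $E_a$ is
\[
\min_{\mathcal A}\Big\{\dim\operatorname{span}\bigcup_{a\in\mathcal A}E_a
+\#\{a\notin\mathcal A\}\Big\}.
\]
General points on the lines attain this largest rank. In the minimum, it suffices to
let $\mathcal A$ consist of all the links on some set of $s$ lines.

If $s\ge n-\nu$, the first term is already $D_\nu$. If $s\le n-\nu-1$, it equals
$D_\nu-D_{\nu+s}=s(M-2\nu-s)$, and $s\le\nu-1$ by \eqref{eq:nu}. Put
$\omega(s)=s(M-2-s)=\sum_{i\le s}(M-1-2i)$. Since the $h_i$ are nonincreasing, the
quantity in braces is at least
\[
\phi(s)=s(M-2\nu-s)+\tfrac13\big(\omega(\nu-1)-\omega(s)\big).
\]
This is a concave function of $s$, so we need only check the endpoints. From
$D\ge4T\ge4(D_\nu-M)$, we get
\[
\phi(0)=\tfrac13(D-D_\nu-M+1)\ge D_\nu-2M .
\]
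Since $\omega$ increases on $[0,\nu-1]$, we get
$\phi(n-\nu-1)\ge D_\nu-D_{n-1}\ge D_\nu-M$. This proves the claim.

\emph{Step 4: the fourth condition.} Write $f=f_1/f_0$ with $f_0,f_1\in\Pol_\delta$.
The conditions on the values $f(z_j)$ are linear in $(f_0,f_1)$. Thus every element of
\[
\mathcal R=\{R\in\Pol_{2\delta}:R(z_j)=0\text{ for all }j\},\qquad
\dim\mathcal R\ge2\delta+1-M,
\]
occurs as a first order variation of $f=z^\delta$. With $p_a$ fixed, this variation
moves $q_a$ by $(R(p_a)-R(q_a))/f'(q_a)$.

The order of $\zeta^{\pm l}$ is at least $\delta/l$. Hence the $R$ with
$R(p)\equiv R(\zeta^{\pm l}p)$ form a space of dimension at most $2l+1\le n$. Adding
one link at a time, we see that any $2\delta+1-M-n$ or fewer of our general links give
independent functionals $R\mapsto R(p_a)-R(q_a)$ on $\mathcal R$.

By Step 3 and $2\delta\ge T\ge D_\nu-M$, we can therefore select at least $D_\nu-3M$
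links whose functionals are independent both on $\mathcal E$ and on $\mathcal R$.
Take $\alpha_a=1$ for the selected links and $\alpha_a=\varepsilon$ for the others.
For each selected link, the image of the differential then contains a vector
$\partial_q\ev(p_a,q_a)+O(\varepsilon)$. The span of the vectors used in Step 2 does
not depend on $\varepsilon\ne0$. The rank for small $\varepsilon\ne0$ is at least the
rank of the limiting system, so we may drop the terms $O(\varepsilon)$.

The new conditions are $\partial_q\Phi(p_a,q_a)=0$. Since $\Lambda$ vanishes simply at
$(p_a,q_a)$ and $\partial_q\Lambda\ne0$ there, they say that $\Phi'(p_a,q_a)=0$. Hence
the remaining $\Phi$ form a space of dimension at most $3M$.

\emph{Step 5: the remainder.} A nonzero $\Phi$ cannot vanish on all the
$\delta\ge n$ lines $q=\zeta^lp$, because its degree in one of the variables is less
than $n$. The remaining $\Phi$ vanish on the diagonal. So a further link, suitably
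placed on one of the other lines and taken with $\alpha=\beta=0$, lowers the dimension
of the remaining space by at least one. After at most $3M$ such links, the
differential is surjective. By \eqref{eq:nu} and \eqref{eq:H}, the total number of
links is at most $H+3M\le(D-T)/3+4M$.
\end{proof}

We can now state the second main theorem.

\begin{theorem}\label{thm:genus}
Let $d\ge\min(N,M-N)+1$, and put
\[
G_0(d)=\max\left\{\frac{N(M-N)}4,\ \frac{N(M-N)-2d}3\right\}.
\]
Then
\[
G_0(d)+\frac M4\le G(d)\le G_0(d)+5M .
\]
More precisely, every regular soliton of $\Gr(N,M)$ is a uniform limit of
quasi-periodic solutions on coverings of $\PP^1$ of degree $d$ and genus at most
$G_0(d)+5M$. Outside a proper algebraic set of pairs $(\kappa,A)$, no soliton is a
$(g,d)$-limit with $g<G_0(d)+M/4$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{prop:count}. For the upper bound, take the point
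given by Proposition \ref{prop:interp}. Surjectivity is an open condition, so we may
move the point slightly to make all $\alpha_a\beta_a\ne0$. In an affine chart of
$\Gr(m,M)$ centered at $V_0$, the maps
\[
\varepsilon^{-1}\,\Theta(f,p,\varepsilon\alpha,\varepsilon\beta,\varepsilon\sigma)
\]
converge to $\Theta_1$, together with their derivatives, as $\varepsilon\to0$. Hence
$\Theta$ is a submersion at a point where $C'$ is smooth, and the realizable subspaces
contain an open set. Lemma \ref{lem:realize} gives the genus
\[
M-1+h\le\frac{D-T}3+5M-1\le G_0(d)+5M. \qedhere
\]
\end{proof}

\begin{remark}
The two terms in $G_0(d)$ are equal at $d=N(M-N)/8$. Below this value, each additional
sheet saves on average $2/3$ of a handle. Above it, additional sheets change the genus
by at most $5M$ in total. We have not determined $G(d)$ exactly.
\end{remark}

\section{Examples}\label{sec:examples}

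\subsection{Kodama's singular curve}

Take $f=\Pi$. Then $r_f=0$, and every nonzero non-pivot entry of $A$ is special, so
$\tilde g_f=\tilde g$. The curve in Proposition \ref{prop:upper} is a single projective
line with $\tilde g$ double points, whose preimages tend to the pairs
$\{\kappa_i,\kappa_j\}$ with $a_{ij}\ne0$. The coupling matrix is diagonal, and
\eqref{eq:det} is the determinant form of the $M$-theta function. This is the
representation found in \cite{K:24}. Theorem \ref{thm:main}(b) shows in addition that
it can be reached through coverings of degree $M$.

\subsection{Limits of hyperelliptic solutions}

Here we include the elliptic curves among the hyperelliptic ones.

\begin{corollary}\label{cor:hyp}
A regular soliton with $A$ irreducible is a limit of quasi-periodic solutions on
hyperelliptic curves if and only if one of the following holds.
\begin{itemize}
\item[(a)] The matrix $A$ is row equivalent to
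$(c_j\kappa_j^{\,l})_{0\le l<N,\,1\le j\le M}$, with all $c_j>0$.
\item[(b)] We have $M=2N$, each row of $A$ has exactly one nonzero entry $a_{ij}$
besides the pivot, and the $N$ pairs $\{\kappa_i,\kappa_j\}$ are fibers of one
rational function of degree two.
\end{itemize}
\end{corollary}

\begin{proof}
For $\deg f=1$, the rank $r_f$ equals the rank for $f=k$, and it is positive. So
$\gamma\le2$ means that $(\deg f,r_f)$ is $(1,1)$ or $(2,0)$ for some $f$.

In the first case, $a_{ij}=U_iY_j/(\kappa_j-\kappa_i)$, and all $U_i,Y_j$ are nonzero by
irreducibility. By Lagrange interpolation, the matrix $(c_j\kappa_j^{\,l})$ reduces,
with the pivot set $I$, to the matrix with the entries
\[
\frac{c_j\,Q(\kappa_j)}{c_i\,Q'(\kappa_i)\,(\kappa_j-\kappa_i)} .
\]
These are exactly the matrices of the preceding form. Total nonnegativity forces the
$c_j$ to have a common sign, which gives (a).

In the second case, $a_{ij}\ne0$ implies $f(\kappa_i)=f(\kappa_j)$. A fiber of $f$ has
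at most two points, so irreducibility gives (b). Conversely, (a) and (b) give these
two values of $(\deg f,r_f)$.
\end{proof}

The solitons in (a) are those obtained from hyperelliptic curves by Abenda \cite{A:17}
and Nakayashiki \cite{N:19}. The solitons in (b) are of Hirota type, and $f=k^2$ gives
the KdV solitons. The corollary says that there are no others, even if we allow
complex curves, arbitrary marked points and unbounded genus.

For instance, let $A$ be in the top cell of $\Gr(2,4)$. Then $\gamma=2$ on the
hypersurface
\[
a_{13}a_{24}(\kappa_3-\kappa_1)(\kappa_4-\kappa_2)
=a_{14}a_{23}(\kappa_4-\kappa_1)(\kappa_3-\kappa_2),
\]
and $\gamma=3$ elsewhere.

\section{Real regular quasi-periodic solutions}\label{sec:real}

A real curve of genus $g$ is an M-curve if it has $g+1$ real ovals. Suppose that $\infty$
lies on one oval, that $k$ is real, and that $\cL$ has a divisor with exactly one point
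on each of the other $g$ ovals. Then the quasi-periodic solution is real and regular on
all of $\R^3$ \cite{DN:89}. For a real line bundle of degree $g$, it is enough that its
degree be odd on each of these $g$ ovals. Indeed, a nonzero real section exists, and it
must vanish on each of them.

\begin{proposition}\label{prop:real}
For every $\kappa$ and every $d\ge\min(N,M-N)+1$, there is a nonempty open set of
totally positive $A$ whose solitons are uniform limits of real regular quasi-periodic
solutions on M-curves of gonality at most $d$ and genus at most $G_0(d)+5M$.
\end{proposition}

\begin{proof}
In the construction of $C'$, take $f$ and $\sigma$ real, and take
\[
q_a=\bar p_a,\qquad \beta_a=\bar\alpha_a\ne0 .
\]
These conditions are compatible with the rescaling in Lemma \ref{lem:linear}. For
$f=z^\delta$, the condition $\bar p=\zeta^lp$ defines a real line in the $p$-plane, so
the real parameters are Zariski dense among the complex ones. Hence the differential in
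Proposition \ref{prop:interp} is surjective at a real point. As in the proof of Theorem
\ref{thm:genus}, the real parameters then realize an open set of real subspaces,
arbitrarily close to $V_0$. The sign of $\pi'(z_j)$ is $(-1)^{M-j}$, so
\eqref{eq:dual} shows that $V_0$ is the kernel of a totally positive matrix. The same
holds for the nearby real subspaces.

On each handle, complex conjugation acts by $(\lambda,\mu)\mapsto(\bar\mu,\bar\lambda)$
and exchanges $e_1$ with $e_2$. Its fixed set is the oval $|\lambda|=|\alpha_a|$. The
real section $e_1+e_2=(1+\beta_a/\lambda)e_1$ has one simple zero there. So the degree
is odd on each of these $h$ ovals.

Next, open the links $(z_j,\kappa_j)$ of Lemma \ref{lem:realize} with real parameters
whose product is positive. The covering map is increasing at both $z_j$ and $\kappa_j$.
Therefore the real arcs to the right of these two points are joined, and so are the
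arcs to their left. We obtain one oval through $\infty$, and $M-1$ ovals close to the
loops $[\kappa_j,\kappa_{j+1}]\cup[z_j,z_{j+1}]$. The total number of ovals is
$M+h=g+1$, so the curve is an M-curve.

Along the $j$-th loop, use the frame $1/\Pi$ on the first arc and a real frame close to
$1$ on the second. By \eqref{eq:eval} and \eqref{eq:glue}, these frames are glued with
the signs $(-1)^j$ and $(-1)^{j+1}$ at the two ends. The real line bundle on the loop is
thus a M\"obius band, and this persists when the links are opened. Its degree on the
$j$-th oval is odd, which completes the proof.
\end{proof}

As $\kappa$ varies, these open sets are Zariski dense among the pairs $(\kappa,A)$.
Hence the lower bounds in Theorems \ref{thm:main} and \ref{thm:genus} apply to their
general members. For those solitons, the least gonality among real regular solutions is
exactly $\min(N,M-N)+1$, and the least genus for each $d$ is $G_0(d)$ up to $5M$. It
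remains open here to determine these two numbers, within the real regular class, for an
arbitrary regular soliton.

\end{document}
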